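# A phase microscope without a phase reference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase microscopes for quantum gases have so far used a condensate as their reference and have been limited to small phase fluctuations around it. Here we show that both requirements can be removed. A known diffuser in the matter-wave Fourier plane and one atom-resolved image yield a complex amplitude for every lattice site. We prove that, for arbitrary states of a large Bose gas with filling $n>1$, these amplitudes have the local statistics of heterodyne detection, although no local oscillator is present. The efficiency is $(n-1)/2n$ for the simplest read-out and approaches the quantum limit at large filling for a refined one. All off-diagonal correlators of a given order, at all distances, follow from a number of shots that is logarithmic in the system size. Below unit filling no read-out of the diffuser image achieves this, but adding incoherent auxiliary atoms restores it.

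---

Phases of a lattice gas can be observed only after interference has converted them into densities. Brüggenjürgen, Fischer and Weitenberg achieved this conversion on single lattice sites [1], using matter-wave optics [2] and a form of phase-contrast imaging [3]. Their microscope interferes each site with the zero-momentum condensate and is linear in the phase deviations. Its conversion factor is calibrated against a thermal model, and the mapping fails for the large fluctuations near and above the Berezinskii-Kosterlitz-Thouless (BKT) transition. Other methods reach the strongly correlated regime by averaging over shots. They measure currents on bonds [4], coherence at a distance $d$ with a resolution of about $d$ sites [5], coherence for one displacement per setting [6], or correlations between the positions and momenta of atoms [7]. To our knowledge, no reference-free method is known to return the amplitudes of all sites in one shot for a general many-body state.

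Here we give such a method, in which the phase reference is produced by the measurement itself. We first describe a protocol based on matter-wave speckle and determine the distribution of its snapshots for arbitrary quantum states. We then calculate its efficiency and find a sharp threshold at one atom per site. Finally, we obtain unbiased estimators of off-diagonal correlators whose variance does not grow with distance or system size. The work is theoretical, and all derivations are in the Supplementary Material (SM).

**Matter-wave speckle.** We consider $N$ identical bosons in $M$ orthonormal site orbitals, with annihilation operators $a_j$, filling $n=N/M$ and arbitrary state $\rho$. Interactions are switched off during the protocol, as in Ref. [6]. A first lens takes the gas to the Fourier plane, where a pulse imprints a known, finely grained random phase pattern. A second lens forms an image in which each site is spread into a wide speckle halo. The atoms are then detected individually on $K$ pixels.

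Each pixel receives a known superposition of all sites. We represent it by a vector $u\in\mathbb C^M$, such that an atom in the orbital $v\in\mathbb C^M$ arrives there with amplitude $\langle u,v\rangle/\sqrt K$. One image is thus a list $u_1,\dots,u_N$. In the limit of a fine diffuser, its distribution is (SM I A)

$$
\langle u_1\otimes\dots\otimes u_N|\,\rho\,|u_1\otimes\dots\otimes u_N\rangle\prod_{i=1}^N\gamma(du_i),\tag{1}
$$

where $\gamma$ is the standard complex Gaussian measure.

The simplest read-out is the normalized leading eigenvector $\psi$ of $S=\sum_i u_iu_i^\dagger$, with a uniformly random global phase. This read-out is borrowed from speckle holography of classical light [8] and from spectral phase retrieval [9–11]. There it estimates a field that exists before the measurement. A Mott insulator or a strongly correlated superfluid has no such field, and the question is what $\psi$ measures in these cases.

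**Phase microscope.** The answer rests on one symmetry. Rotating all atoms by a unitary $U\in U(M)$ rotates the distribution of $\psi$ by $U$. We call any protocol with this property *covariant*. For a pure condensate $v^{\otimes N}$, the fidelity $F=|\langle v,\psi\rangle|^2$ then has a distribution independent of $v$. This distribution fixes the response to every other state.

Let $M\to\infty$ with $N/M\to n$, and suppose that $F$ converges in probability to some $q\in(0,1)$. We define the snapshot by $z_j=\sqrt{N/q}\,\psi_j$. Our central result is that the joint distribution of the $z_j$ on any set $A$ with a fixed number of sites approaches

$$
Q_\varepsilon(z)=\Big(\frac{\varepsilon}{\pi}\Big)^{|A|}\Big\langle :\exp\Big[-\varepsilon\sum_{j\in A}(a_j^\dagger-z_j^*)(a_j-z_j)\Big]:\Big\rangle_\rho ,\tag{2}
$$

$$
\varepsilon=\frac{q}{n(1-q)} .\tag{3}
$$

The colons denote normal ordering. The total variation distance to Eq. (2) tends to zero uniformly in the positions of the sites and over all states with a given bound on the mean atom number in $A$ (SM II A).

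Equation (2) is the outcome distribution of heterodyne detection with efficiency $\varepsilon$ [12]. For $\varepsilon=1$ it is the Husimi function of the field, which differs from the position-momentum Husimi function of Ref. [7]. For any $\varepsilon>0$ it determines the reduced state on $A$. The same image provides such a sample for every choice of $A$. No assumption is made about condensation, the size of the phase fluctuations or entanglement. For two independent condensates, it is well known that atom counting establishes a relative phase [13]. Equation (2) shows that counting can establish a usable reference for an extensive number of modes in an arbitrary state.

The result is simplest for a classical field such as the XY model of Ref. [1]. Each snapshot is then the configuration realized in that shot, up to a global phase, plus white noise of variance $1/\varepsilon$. This holds for all configurations, including those with free vortices. A site with $n_j\gg1/\varepsilon$ atoms has a phase error of $(2\varepsilon n_j)^{-1/2}$.

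**Threshold at unit filling.** It remains to calculate the efficiency. For the leading eigenvector and $n>1$ we find $q=(n-1)/(n+1)$ (SM III A), so that

$$
\varepsilon=\frac{n-1}{2n}.\tag{4}
$$

The onset at $n=1$ is an instance of the eigenvalue separation known from spiked random matrices [14,15].

The factor of two lost at large filling can be recovered from the same image. We divide the detected atoms into batches and update the estimate with each batch in turn. For $n\ge3$ this gives (SM III B)

$$
\varepsilon\ \ge\ 1-\frac{2+(1+4\ln n)\ln(1+n)}{n}.\tag{5}
$$

No measurement on $v^{\otimes N}$ with uniformly random $v$ has a mean fidelity above $(N+1)/(N+M)$ [16], which translates into $\varepsilon\le1$. The microscope therefore reaches the quantum limit as $n\to\infty$. At $n=300$, the population of the central tubes in Ref. [1], two batches already give $\varepsilon>0.8$. For a large system and ideal detection, this corresponds to a phase error below 0.05 rad.

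Equation (1) describes the limit of many pixels, but a number of pixels proportional to $M$ is sufficient if the mixing is fully random. Let the sites be mapped onto $K=\kappa M$ pixels by a known Haar-random isometry, redrawn for each shot. Let the detector report only which pixels are occupied. This protocol is covariant, and Eq. (2) holds with (SM III C)

$$
\varepsilon=\frac{\kappa(\kappa-1)n-(n+\kappa)^2}{n(\kappa-1)(n+2\kappa)}\tag{6}
$$

whenever $\kappa>1$ and the numerator is positive. With two atoms and twenty pixels per site, $\varepsilon=0.17$, compared with $0.25$ from Eq. (4).

For the diffuser, the threshold cannot be lowered by better data processing. If $N<M$, every estimator based on Eq. (1) has a mean fidelity over uniformly random $v$ of at most (SM III D)

$$
\frac1M+\frac{\sqrt N}{M-N}.\tag{7}
$$

The threshold concerns only the total filling of the modes that are mixed, however. A dilute gas can be imaged together with auxiliary atoms of the same species on additional sites. Equation (2) holds for any state of these atoms. A Mott insulator with three atoms on each of $M$ further sites, for example, raises the total filling above $3/2$ and makes every gas accessible, although it has no phase coherence.

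**Evaluation of off-diagonal order.** For correlators, no large-system limit is needed. Let the sites $i_1,\dots,i_k$ all differ from the sites $j_1,\dots,j_k$. For every covariant protocol, every state and all $N\ge2k$,

$$
X=\frac{(N)_k}{c_k}\,\psi^*_{i_1}\cdots\psi^*_{i_k}\psi_{j_1}\cdots\psi_{j_k},\qquad
\mathbb E X=\langle a^\dagger_{i_1}\cdots a^\dagger_{i_k}a_{j_1}\cdots a_{j_k}\rangle .\tag{8}
$$

Here $(N)_k=N(N-1)\cdots(N-k+1)$. The constant $c_k$, assumed nonzero, is an explicit combination of moments of $F$ (SM II B). In particular $c_1=(M\,\mathbb EF-1)/(M-1)$, and $c_k\to q^k$. These constants replace the conversion factor of Ref. [1]. They are independent of the state and of the distances, so no calibration on a model system is required.

The fluctuations of the estimator satisfy

$$
\mathbb E|X|^2\le \frac1{c_k^{2}}\Big(\mu+\frac{2kN}{M-1}\Big)^{2k},\tag{9}
$$

where $\mu$ is the largest value of $\langle\hat n_j^{2k}\rangle^{1/2k}$ on the sites involved. At fixed $n>1$, $k$ and $\mu$, this bound stays finite as the system grows. A median of means [17] then gives *all* these correlators to accuracy $\Delta$, with high probability, from $O(\Delta^{-2}\log M)$ shots in one setting. This includes the coherence function $g_1$ between all pairs of sites, on both sides of the BKT transition.

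For comparison, the interferometer of Ref. [6] needs of order $M$ settings to cover all displacements. The linear estimator $S_{ji}$, which treats our data as a classical shadow [17,18], has a variance of at least $N$ for a condensate. For fermions at up to half filling, every protocol that measures one copy at a time needs of order $N^k/\Delta^2$ shots to learn all $k$-body correlators [19]. The gain thus relies on both Bose statistics and the nonlinear read-out.

The threshold also appears in the number of shots. For $n<1$ there are two states with bounded local moments and $\langle a_1^\dagger a_2\rangle=\pm\pi n/8$. Telling them apart with probability $2/3$ from diffuser images requires at least

$$
\frac{\sqrt2}{3}\,(1-n)\sqrt{M/n}\tag{10}
$$

shots (SM III D). Below unit filling, even one coherence therefore has a cost that diverges with the system size.

**Conclusions and Outlook.** We have shown that passive matter-wave optics and atom counting can act as a heterodyne detector on all lattice sites at once. This extends single-shot phase microscopy from weakly fluctuating condensates to arbitrary bosonic states. The snapshots contain the joint statistics of local phases and amplitudes, as needed for studying vortex unbinding or superfluid puddles in a Bose glass.

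Our analysis assumes one orbital per site, non-interacting propagation and exact knowledge of the optics. We have not derived how fast a single diffuser approaches Eq. (1), and the finite-pixel result (6) assumes Haar-random mixing. The bounds (7) and (10) are proved for the diffuser. Whether any other fixed passive optics can work below unit filling without auxiliary atoms remains open.

---

# Supplementary Material

## I. Description of the measurement

### A. Limit of a fine diffuser

We model the image plane as a periodic square grid of $K$ pixels. The orbitals $w_j(x)$ are orthonormal and supported in a patch that stays fixed as $K\to\infty$. Their normalized discrete Fourier transforms therefore satisfy $\tilde w_j(p)=O(K^{-1/2})$. The diffuser multiplies each Fourier component by an independent uniform phase $e^{i\varphi_p}$. Up to magnification and image inversion, the amplitude from site $j$ to pixel $x$ is $u_j^*(x)/\sqrt K$, with

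$$
u_j^*(x)=\sum_p e^{ip\cdot x+i\varphi_p}\,\tilde w_j(p).
$$

After labelling the atoms at random, the probability of the positions $x_1,\dots,x_N$ is $K^{-N}\langle\otimes_iu(x_i)|\rho|\otimes_iu(x_i)\rangle$. Expectation values are thus averages over independent uniform pixels, weighted by a polynomial in the $u(x_i)$.

The $NM$ numbers $u_j(x_i)$ are sums of independent, centred, phase-symmetric terms of size $O(K^{-1/2})$. Their covariances are

$$
\mathbb E\,u_j^*(x)u_l(x')=\sum_y w_j(y+x-x')\,w_l^*(y).
$$

This equals $\delta_{jl}$ for $x=x'$ and vanishes when the separation exceeds the size of the patch. The latter holds for all pairs of the $N$ pixels with probability tending to one. By the central limit theorem, the $u(x_i)$ converge to independent standard Gaussian vectors. All their moments are bounded uniformly in $K$, so the polynomial weight passes to the limit. This proves Eq. (1) in the sense of weak convergence.

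The same argument with $2N$ pixels shows that the variance of an expectation value over masks tends to zero, so one typical mask can be used for all shots. Our read-outs are continuous almost everywhere, and their distributions converge as well. We take this limit before $M\to\infty$.

### B. Consequences of covariance

The measure $\gamma$ is unitarily invariant, and all read-outs below commute with rotations of the $u_i$. The protocols are therefore covariant. For the input $v^{\otimes N}$, invariance under the unitaries fixing $v$, together with the random global phase, gives

$$
\psi=\sqrt F\,e^{i\phi}\,v+\sqrt{1-F}\,w .\tag{S1}
$$

Here $\phi$ is uniform, $w$ is a uniform unit vector in $v^\perp$, and $F,\phi,w$ are independent.

For a bounded function $f$, the mean of $f(\psi)$ is linear in the state. It equals $\operatorname{tr}[\rho E(f)]$ for an operator $E(f)$ on the symmetric space $\mathrm{Sym}^N(\mathbb C^M)$, with $0\le E(f)\le1$ if $0\le f\le1$. An operator on this space is determined by its expectation values in the states $v^{\otimes N}$ [20]. Any identity that is linear in $\rho$ and holds for all condensates therefore holds for all states.

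## II. Theory of the phase microscope

### A. Derivation of the snapshot distribution

An asymptotic statement about condensates does not extend by linearity alone, because a general state is a combination of condensates with large coefficients of both signs. We use covariance to reduce the problem to operators of fixed dimension.

First take a condensate with $v_A=\beta/\sqrt N$ for a fixed $\beta\in\mathbb C^A$. The restriction $w_A$ is distributed as $(1-v_Av_A^\dagger)^{1/2}w'$, where $w'$ consists of $|A|$ coordinates of a uniform unit vector in $\mathbb C^{M-1}$. The density of $\sqrt M\,w'$ converges locally uniformly to the standard Gaussian. Since $F\to q$, Eq. (S1) and Scheffé's lemma show that $z_A$ converges in total variation to

$$
e^{i\phi}\beta+\xi/\sqrt\varepsilon ,\tag{S2}
$$

with $\xi$ standard Gaussian and $1/\varepsilon=n(1-q)/q$. This is Eq. (2) for the phase-averaged coherent state $\beta$.

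Now let $f$ be any measurable function of $z_A$ with values in $[0,1]$. The operator $E(f)$ commutes with all single-particle unitaries on the complement $A^c$. In the decomposition

$$
\mathrm{Sym}^N(\mathbb C^M)=\bigoplus_s \mathrm{Sym}^s(\mathbb C^A)\otimes\mathrm{Sym}^{N-s}(\mathbb C^{A^c}),
$$

the second factors are inequivalent irreducible representations of this group. By Schur's lemma, $E(f)=\bigoplus_sE_s(f)\otimes1$ with $0\le E_s(f)\le1$.

Let $H_s(f)$ be the $s$-atom block of the operator whose expectation value is $\int fQ_\varepsilon$. Since $\varepsilon\le1$, this operator belongs to a physical measurement, and $0\le H_s(f)\le1$. Put $D_s=E_s-H_s$ for $s\le N$ and $D_s=0$ otherwise. These are matrices of a size independent of $M$, with $\|D_s\|\le1$.

In the condensate considered above, the atom number in $A$ is binomial and converges in total variation to a Poisson variable of mean $|\beta|^2$. Equation (S2) therefore gives, for every $\beta$,

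$$
\sup_f\Big|\sum_s\frac{e^{-|\beta|^2}}{s!}\langle\beta^{\otimes s}|D_s(f)|\beta^{\otimes s}\rangle\Big|\to0 .\tag{S3}
$$

We claim that $\sup_f\|D_s(f)\|\to0$ for each $s$. Otherwise we could choose functions $f$ and a subsequence along which every $D_s$ converges and one limit is nonzero. By dominated convergence, the series in Eq. (S3) formed with these limits would vanish for all $\beta$. After removing the common factor $e^{-|\beta|^2}$, its terms have different degrees in $\beta$, so each would vanish separately. Then every limit would be zero, a contradiction.

Finally, the reduced state of any $\rho$ on $A$ is block diagonal in $s$, because $N$ is fixed. By Markov's inequality, for every $s_0\ge1$,

$$
\Big|\mathbb E f(z_A)-\int fQ_\varepsilon\Big|\le\max_{s\le s_0}\sup_f\|D_s(f)\|+\frac{\langle\hat n_A\rangle}{s_0}.
$$

Taking $M\to\infty$ and then $s_0\to\infty$ proves Eq. (2). The first term is independent of the state and, by covariance, of the location of $A$. The bound also extends to a fluctuating atom number if $N/M\to n$ in probability. This covers uniform detection loss, with $\rho$ the attenuated state and $n$ the detected filling.

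### B. Derivation of the correlator formulas

Write $[x]_l=x(x+1)\cdots(x+l-1)$ and $P=1-vv^\dagger$. The uniform vector $w$ has moments $\mathbb E\langle x,w\rangle^l\langle w,y\rangle^l=l!\,\langle x,Py\rangle^l/[M-1]_l$, and moments with unequal powers vanish. Expanding Eq. (S1) gives

$$
\mathbb E\,\langle x,\psi\rangle^k\langle\psi,y\rangle^k=\sum_{l=0}^k b_{kl}\,\big(\langle x,v\rangle\langle v,y\rangle\big)^{k-l}\langle x,Py\rangle^l,\tag{S4}
$$

$$
b_{kl}=\binom kl^2\frac{l!}{[M-1]_l}\,\mathbb E\big[F^{k-l}(1-F)^l\big].
$$

If $x$ and $y$ have disjoint supports, then $\langle x,Py\rangle=-\langle x,v\rangle\langle v,y\rangle$. The right-hand side becomes $c_k(\langle x,v\rangle\langle v,y\rangle)^k$, with

$$
c_k=\sum_{l=0}^k(-1)^l\,b_{kl}.
$$

Only the term $l=0$ survives as $M\to\infty$, so $c_k\to q^k$. Comparing coefficients of $x^*$ and $y$ yields $\mathbb EX=(N)_k\,v^*_{i_1}\cdots v^*_{i_k}v_{j_1}\cdots v_{j_k}$. This is the value of the correlator in $v^{\otimes N}$. Both sides of Eq. (8) are linear in $\rho$, so it holds for all states.

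For the variance, apply Eq. (S4) at order $s=2k$, with $x=y$ the unit vector of site $j$. In a condensate, $|v_j|^{2(s-l)}(1-|v_j|^2)^l$ is the expectation value of

$$
\frac{(\hat n_j)_{s-l}\,(N-\hat n_j)_l}{(N)_s}\le\frac{(\hat n_j)_{s-l}}{(N)_{s-l}}\le\Big(\frac{\hat n_j}{N}\Big)^{s-l}.
$$

We extend the resulting identity to all states by linearity and only then apply this operator inequality. With $b_{sl}\le\binom sl s^l/(M-1)^l$ and $\langle\hat n_j^{s-l}\rangle\le\mu^{s-l}$, we obtain

$$
N^s\,\mathbb E|\psi_j|^{2s}\le\sum_{l=0}^s\binom sl\Big(\frac{sN}{M-1}\Big)^l\mu^{s-l}=\Big(\mu+\frac{sN}{M-1}\Big)^s .
$$

Hölder's inequality for the $s$ factors in $|X|^2$ gives Eq. (9). A median of means of $O(k\log M)$ groups and a union bound over at most $M^{2k}$ correlators give the stated number of shots.

## III. Calculation of the efficiency

By Sec. II it suffices to consider condensates. For the diffuser, the $u_i$ are then independent with distribution $|\langle u,v\rangle|^2\gamma(du)$. Limits of random quantities are in probability.

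### A. Leading eigenvector

We follow the rank-one perturbation method of Ref. [15]. Take $v$ as the first basis vector, and write the matrix with rows $u_i^\dagger/\sqrt N$ as $(\zeta,G)$. Its first column satisfies $\|\zeta\|^2\to2$. The remaining block $G$ is independent of $\zeta$ and has independent Gaussian entries of variance $1/N$.

Put $y=1/n<1$. We use the Marchenko-Pastur law and the convergence of its edge [21]. They state that $\|GG^\dagger\|\to(1+\sqrt y)^2$, and that above this edge $R(\lambda)=(\lambda-GG^\dagger)^{-1}$ satisfies $N^{-1}\operatorname{tr}R\to\sigma(\lambda)$, where

$$
\lambda=\frac1\sigma+\frac{y}{1-\sigma},\qquad 0<\sigma<\frac1{1+\sqrt y}.
$$

Unitary invariance of $GG^\dagger$ gives $\zeta^\dagger R\zeta\to2\sigma$ and $\|R\zeta\|^2\to-2\sigma'$.

The matrix $S/N$ has the same nonzero eigenvalues as $GG^\dagger+\zeta\zeta^\dagger$. An eigenvalue above the edge solves $\zeta^\dagger R\zeta=1$, whose left side is decreasing in $\lambda$. In the limit this requires $\sigma=1/2$, which is allowed because $y<1$. At this point $\lambda=2+2y$ and $-\sigma'=1/(4-4y)$.

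The corresponding left singular vector is $R\zeta/\|R\zeta\|$. Hence

$$
F=\frac{|\zeta^\dagger R\zeta|^2}{\lambda\|R\zeta\|^2}\to\frac{1-y}{1+y}=\frac{n-1}{n+1},
$$

which gives Eq. (4).

### B. Refinement of the read-out

It is convenient to use the signal-to-noise ratio $r=q/(1-q)=\varepsilon n$. Suppose that one part of the atoms has produced an estimate $\chi$ with limiting ratio $r>0$, and take an unused batch of $\delta M$ atoms. The following update is a step of approximate message passing [22] applied to fresh data. Set $\omega_i=\langle\chi,u_i\rangle$ and

$$
Y=\frac1M\sum_i\frac{\omega_i^*}{1+r|\omega_i|^2}\,(u_i-\omega_i\chi),\qquad
g(r)=\int_0^\infty\frac{rt\,e^{-t}}{1+rt}\,dt,\qquad m=\frac{\delta g(r)}{r}.
$$

The new estimate is the normalized vector $\chi+Y/(1+qm)$.

To analyze it, choose the phase of $v$ so that $v=\sqrt F\chi+\sqrt{1-F}\,e$ with a unit vector $e\perp\chi$. The weight $|\langle u,v\rangle|^2$ involves only the components of $u$ along $\chi$ and $e$. Its cross term gives, by the law of large numbers,

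$$
\langle e,Y\rangle\to\sqrt{q(1-q)}\;m .
$$

Conditioned on the $\omega_i$, the part of $Y$ orthogonal to $\chi$ and $e$ is an isotropic Gaussian vector in $M-2$ dimensions. Its squared norm tends to

$$
\delta\int_0^\infty\frac{t\,(qt+1-q)}{(1+rt)^2}\,e^{-t}dt=(1-q)\,m .
$$

Thus $\langle v,Y\rangle\to\sqrt q\,(1-q)m$ and $\|Y\|^2\to(1-q)m(1+qm)$. The new fidelity tends to $q(1+m)/(1+qm)$, which means

$$
r_{\rm new}=r+\delta\,g(r).\tag{S5}
$$

The standard bound $e^xE_1(x)<\ln(1+1/x)$ on the exponential integral gives $1-g(r)<\ln(1+r)/r$. In particular $g(r)>0.3$ for $r\ge1$.

We start with the leading eigenvector for $3M$ randomly chosen atoms, which has $r=1$. We then use batches with $\delta=r$, the last one possibly smaller. Each full batch multiplies $r$ by at least $1.3$, and $r\le n$, so there are at most $1+4\ln n$ batches. The difference between the number of atoms used per site and $r$ starts at 2 and grows by at most $\ln(1+n)$ per batch. This proves Eq. (5).

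For $n=300$, an initial batch of $61M$ atoms gives $r=30$. One update with $\delta=239$ then gives $r>241$.

### C. Finite number of pixels

Let $V:\mathbb C^M\to\mathbb C^K$ be a Haar-random isometry and $\Pi$ the projector onto the $B$ occupied pixels. The read-out is the leading eigenvector of $V^\dagger\Pi V$, chosen uniformly in case of degeneracy. Spectral estimators with Haar matrices were analyzed for classical intensities in Ref. [11]. For our counting model a direct calculation is short.

The vector $t=Vv$ is uniform on the sphere, so all occupation patterns are equally likely. Consequently $B$ is hypergeometric with mean $KN/(N+K-1)$ and variance $O(K)$. Given the pattern, $\|\Pi t\|^2$ has the distribution $\mathrm{Beta}(N+B,K-B)$. It follows that

$$
\frac BK\to b=\frac n{n+\kappa},\qquad p=\|\Pi t\|^2\to b+b(1-b).\tag{S6}
$$

Given $t$ and $\Pi$, the restriction $W$ of $V$ to $v^\perp$ is a Haar isometry into $t^\perp$. Let $\Pi_0$ project onto $t^\perp\cap\operatorname{ran}\Pi$, and let $e=(\Pi t-pt)/\sqrt{p(1-p)}$. With $J=W^\dagger\Pi_0W$ and $x=W^\dagger e$, we have

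$$
V^\dagger\Pi V=(0\oplus J)+hh^\dagger,\qquad h=(\sqrt p,\ \sqrt{1-p}\;x).
$$

Define $\tau(\lambda)=x^\dagger(\lambda-J)^{-1}x$. There is at most one eigenvalue above $\|J\|$, and its eigenvector is proportional to $(\lambda-0\oplus J)^{-1}h$. Therefore

$$
\frac p\lambda+(1-p)\,\tau(\lambda)=1,\qquad \frac F{1-F}=\frac{p}{(1-p)\,\lambda^2\,[-\tau'(\lambda)]}.\tag{S7}
$$

The matrix $J$ belongs to the Jacobi ensemble. Put $\nu=1/\kappa$ and assume $\nu+b<1$. The spectrum of $J$ converges to the Wachter law, and $\|J\|$ converges to its upper edge [23]. Above the edge, the limit $\mathcal G$ of $M^{-1}\operatorname{tr}(\lambda-J)^{-1}$ has the parametrization

$$
\nu\mathcal G=\frac b{\omega-1}+\frac{1-b}\omega,\qquad \lambda=\omega-\frac{1-\nu}{\nu\mathcal G}.
$$

In terms of $Z=\omega-1+b$, this reads

$$
\lambda=\nu Z+\nu+b-2\nu b+\frac{b(1-b)(1-\nu)}{Z},\qquad Z>Z_c=\sqrt{\frac{b(1-b)(1-\nu)}{\nu}} .
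$$

The vector $e$ lies in the $(K-B)$-dimensional kernel of $\Pi_0$ within $t^\perp$. Rotating this kernel changes neither $J$ nor the distribution of $W$, so we may treat $e$ as a uniform unit vector in it. The quadratic form $\tau$ then concentrates at $\operatorname{tr}[(1-J)(\lambda-J)^{-1}]/(K-B)$, and the same holds for its derivative. This gives

$$
\tau\to\frac{\nu\,[1+(1-\lambda)\mathcal G]}{1-b}=\frac1\omega .
$$

The first equation in (S7) becomes $\lambda=p\omega/(\omega-1+p)$. It is solved by $\omega-1+p=(p-b)/\nu$, that is, $Z=(p-b)(1-\nu)/\nu$. If $Z>Z_c$, the second equation gives

$$
r=\frac{(\omega-1+p)^2}{p(1-p)}\,\frac{d\lambda}{d\omega}=\frac{1}{p(1-p)}\Big[\frac{(p-b)^2}{\nu}-\frac{b(1-b)}{1-\nu}\Big].
$$

Inserting Eq. (S6) and dividing by $n$ yields Eq. (6). The condition $Z>Z_c$ is equivalent to $(\kappa-1)b(1-b)>1$, which is the positivity of the numerator in Eq. (6). It also implies our assumption $\nu+b<1$.

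### D. Bounds below unit filling

We use a second-moment argument, as in Ref. [10]. Let $v$ be a uniform unit vector, and let $f(v)$ be a function of zero mean that is independent of the global phase. Define

$$
T_f(u_1,\dots,u_N)=\mathbb E_v\,f(v)\prod_i|\langle u_i,v\rangle|^2 .
$$

Gaussian integration gives

$$
\int|T_f|^2d\gamma^{N}=\mathbb E_{v,v'}\,f(v)f^*(v')\,\big(1+|\langle v,v'\rangle|^2\big)^N .
$$

The square-integrable functions on projective space decompose into inequivalent irreducible representations $\mathcal H_k$, generated by $(v_1^*v_2)^k$. The kernel $|\langle v,v'\rangle|^{2m}$ acts on each of them as a scalar. Applying Wick's theorem to the generating function, we find the eigenvalue

$$
\frac{(m!)^2}{(m-k)!\,[M]_{m+k}}
$$

for $k\le m$, and zero otherwise. It decreases with $k$, and at $k=1$ it is at most $m\,m!/M^{m+1}$. Since $f$ has no component in $\mathcal H_0$, for $N<M$ we obtain

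$$
\int|T_f|^2d\gamma^N\le\frac{\|f\|_2^2}{M}\sum_{m\ge1}m\,n^m=\frac{N\,\|f\|_2^2}{(M-N)^2}.\tag{S8}
$$

We apply this bound twice. First, let $f$ run over the entries of $vv^\dagger-1/M$, whose squared norms sum to less than one, and call the resulting matrix $T$. The mean fidelity of any estimator is $1/M+\int\psi^\dagger T\psi\,d\gamma^N$. The last term is at most $(\int\operatorname{tr}T^2\,d\gamma^N)^{1/2}$, which proves Eq. (7).

Second, let $f=\cos(\arg v_1-\arg v_2)$ and

$$
\rho_\pm=\mathbb E_v\,[1\pm f(v)]\;|v^{\otimes N}\rangle\langle v^{\otimes N}| .
$$

These states have bounded local moments, $\langle(\hat n_j)_s\rangle\le s!\,n^s$. Since $\mathbb E|v_1||v_2|=\pi/4M$, they have $\langle a_1^\dagger a_2\rangle=\pm\pi n/8$. The total variation distance between their single-shot distributions is $\int|T_f|\,d\gamma^N\le\sqrt{N/2}/(M-N)$. This distance is subadditive over shots, and it must reach $1/3$ for a success probability of $2/3$. This proves Eq. (10).
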